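\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\PP{{\mathbf P}}
\def\LL{{\mathbf L}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\Gr{\mathrm{Gr}}
\def\dv{\mathrm{div}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Hodge spectrum of a hypersurface by Jung's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a germ of regular function on a smooth complex variety of dimension $d+1$, with arbitrary singular locus, written as a monic polynomial in one variable. We give a formula for the whole Hodge--Steenbrink spectrum of $f$ in terms of the data of Jung's method: a resolution of the discriminant strata in dimension $d$, and the contact exponents of the roots. It follows that the spectrum depends only on the distances between the roots, up to bounded factors. For surfaces we obtain Horikawa's formula for the geometric genus in every degree.
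\end{abstract}
\maketitle

\section*{Introduction}

Jung's method studies a hypersurface $f(x,z)=0$, monic in $z$, by modifying the space of the variables $x=(x_1,\dots,x_d)$ until the discriminant has normal crossings \cite{Jung}. Above the modification every singularity is \textit{quasi-ordinary} (q.o.). The roots become fractional power series, and any two of them differ by a monomial times a unit \cite{Abh}. The exponents of these monomials are finite combinatorial data. One would like to read the invariants of the original singularity from them.

Gonz\'alez P\'erez and Gonz\'alez Villa computed the motivic Milnor fiber and the Hodge--Steenbrink spectrum of an irreducible q.o.~hypersurface from its exponents \cite{GG}. One of their motivations was to reach more general singularities by Jung's method. For the topological zeta function of a surface, this route is indicated by Artal Bartolo, Cassou-Nogu\`es, Luengo and Melle Hern\'andez \cite{ACLM}. Such invariants are built from Euler characteristics, so they can be integrated over the base one point at a time. Hodge numbers cannot. They also depend on how the q.o.~germs vary along the compact strata of the exceptional divisor.

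Formulas of the desired kind are known for special equations. Horikawa expressed the geometric genus of a double point through a resolution of the branch curve \cite{Hor}, and Ashikaga treated hypersurface triple points \cite{Ash}. Cyclic covers $z^m=g(x)$ are handled by their eigensheaves \cite{EV}, or by the Thom--Sebastiani theorem.

In this paper we compute the spectrum by Jung's method for every hypersurface, in any dimension and any degree. The function $f$ may be reducible or non-reduced, and its singularities need not be isolated. The eigensheaves of the cyclic case are replaced by the following numbers. If the roots have contacts $c_{ij}$ along a divisor of the base, and carry weights $\theta_j$, we set
\[
b_k=\min_{n_1+n_2+\cdots=k}\ \max_{i,\ r\geq 0}\ \Big(\sum_j(\theta_j-n_j)\min(r,c_{ij})-r\Big),\qquad n_j\in\Z_{\geq0}.
\]
As the divisor varies, $b_k$ defines a $\Q$-divisor on the base. The main result (Theorem \ref{main}) expresses each spectral multiplicity through Euler characteristics of logarithmic forms twisted by the roundings of these divisors.

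Two consequences are easy to state. First, two polynomials whose roots have comparable mutual distances above every point $x$ have the same spectrum (Corollary \ref{metric}). Second, an isolated surface singularity of degree $m$ in $z$ has geometric genus
\[
p_g=\frac12\sum_{k=0}^{m-2}D_k\cdot(K_S-D_k).
\]
Here $S$ is a suitable embedded resolution of the discriminant, and $D_k$ is the exceptional divisor with coefficients $\fl{b_k}$, all weights being $1$. With weights $\alpha<1$, the same expression counts the spectral numbers $\leq\alpha$ (Corollary \ref{horikawa}).

The proof has two main steps. We first filter the multiplier ideals of a q.o.~polynomial by the degree in $z$. After a toroidal subdivision of the base, the graded pieces are the line bundles given by the $b_k$ (Proposition \ref{lead}). We then show that these ideals and their duals control the direct images of logarithmic forms of all degrees (Proposition \ref{push}).

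We rely on the motivic nearby fiber \cite{DL,Bit,GLM} and on Budur's comparison of the spectrum with multiplier ideals \cite{Bud}. Contact trees are due to Kuo and Lu \cite{KL}. The optimization defining $b_k$ is related to Bhargava's orderings \cite{Bha}, to the estimates of Phong and Sturm for integrals in one variable \cite{PS}, and to Kunzweiler's bases of differentials on hyperelliptic curves \cite{Kun}. The bundles that we filter extend the Hodge bundles of the local systems of Deligne and Mostow \cite{DM}.

The method has limits. It does not compute the weight filtration, and it gives no information on the monodromy conjecture. It also takes a resolution in dimension $d$ as input, so it is fully explicit only when such a resolution is available, as it is for surfaces.

\section{The spectrum and logarithmic forms}\label{inv}

Throughout, $V$ is a smooth affine complex variety of dimension $d\geq1$ and $o$ is a point of $V$. We shrink $V$ around $o$ when needed. We fix a monic polynomial $f\in\cO(V)[z]$ of degree $m\geq1$ with $f(o,z)=z^m$, and study it at $0=(o,0)\in V\times\C$. By Weierstrass preparation, every algebraic hypersurface germ has such an equation on an \'etale neighbourhood.

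\subsection*{The Hodge--Steenbrink spectrum}
Let $F_0$ be the Milnor fiber of $f$ at $0$. The spectrum is $\sum_\beta n(\beta)t^\beta$, where
\[
n(\beta)=\sum_j(-1)^{j-d}\dim\Gr_F^{\fl{d+1-\beta}}\tilde H^j(F_0,\C)_{\exp(-2\pi i\beta)}.
\]
This is the polynomial denoted by $Sp(f,0)$ in \cite{GG}. For a rational number $\alpha\in(0,1]$ we put
\[
Sp_\alpha(t):=\sum_{p=0}^d n(\alpha+p)\,t^p.
\]

Let $Z\subset V$ be locally closed, and let $\iota$ be the inclusion of $Z\times\C$ in $V\times\C$. We set
\[
h_\alpha(Z;y):=\sum_{j,p}(-1)^j\dim\Gr_F^pH^j(\psi_f\,\iota_!\C)_{0,\,\exp(-2\pi i\alpha)}\ y^p,
\]
where $\psi_f$ is the nearby cycle functor \cite{MHM}. This polynomial is additive in $Z$. For $Z=\{o\}$ it equals $1$ if $\alpha m\in\Z$, and $0$ otherwise. Hence, for any partition of $V\setminus\{o\}$ into locally closed sets $Z$,
\begin{equation}\label{add}
Sp_\alpha(t)=\kappa_\alpha(-t)^d+(-t)^d\sum_Z h_\alpha(Z;t^{-1}),
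\end{equation}
where $\kappa_\alpha=1$ if $\alpha\in\{1/m,\dots,(m-1)/m\}$ and $\kappa_\alpha=0$ otherwise.

\subsection*{Twisted logarithmic forms}
\begin{notation}
Let $(W,\partial)$ be a toroidal pair, for instance a smooth variety with a simple normal crossing divisor. If $\Delta$ is a $\Q$-Cartier $\Q$-divisor supported on $\partial$, we write
\[
\cA^p_W(\Delta):=\Omega^p_W(\log\partial)\otimes\cO_W(-\partial-\fl{\Delta}).
\]
\end{notation}

The next two lemmas are standard. We give them in the form that we use.

\begin{lemma}\label{model}
Let $\mu\colon(W',\partial')\to(W,\partial)$ be a proper morphism of toroidal pairs with $\mu^{-1}(\partial)=\partial'$. Assume that over $W\setminus\partial$ it is an \'etale Galois cover, whose group $G$ acts on $W'$. Then pull-back of forms gives
\[
\cA^p_W(\Delta)\simeq\big(R\mu_*\cA^p_{W'}(\mu^*\Delta)\big)^G.
\]
\end{lemma}
\textit{Proof.} Let $j$ and $j'$ be the inclusions of $W\setminus\partial$ and $W'\setminus\partial'$. Up to a shift, $\cA^p_W(0)$ is the $p$-th graded piece of the de Rham complex of the mixed Hodge module $j_!\Q$ (see \cite{MHM}, and \cite{Dan} for the reduction of the toroidal case to the smooth one). These graded pieces commute with proper direct images, and $(R\mu_*j'_!\Q)^G=j_!\Q$. This proves the case $\Delta=0$.

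The general statement is local on $W$, so we may assume that $N\Delta=\dv(g)$. The normalized covers of $W$ and $W'$ given by $w^N=g$ are toroidal. The eigensheaf of $\cA^p(0)$ on such a cover that contains the multiples of $w^{-1}$ is $\cA^p(\Delta)\,w^{-1}$. We apply the case $\Delta=0$ to the covers. \hfill$\square$

\medskip
Let $Z\subset V\setminus\{o\}$ be smooth and locally closed. Choose a smooth variety $W$, proper over $V\times\PP^1$, which contains $(Z\times\C)\setminus\{f=0\}$ as the complement of a simple normal crossing divisor $\partial=\bigcup W_j$. We require that the inverse image of $0$ be a divisor. Put $D=\dv(f)=\sum N_jW_j$. Let $A$ be an effective divisor whose support is the inverse image of $\{o\}\times\PP^1$.

\begin{lemma}\label{jump}
For rational numbers $0<\varepsilon\ll\delta\ll1$ we have
\[
(1-y)\,h_\alpha(Z;y)=\sum_p(-y)^p\,\chi\Big(\cA^p_W\big((\alpha-\varepsilon)D\big)\big/\cA^p_W\big((\alpha-\varepsilon)D+\delta A\big)\Big).
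\]
With $\varepsilon$ and $\delta$ fixed, the right side does not change when $W$ is replaced by a model dominating it, and $D$, $A$ by their pull-backs.
\end{lemma}
\textit{Proof.} Let $\Lambda$ be the set of $j$ such that $\alpha N_j$ is a positive integer. Let $\Lambda_0\subset\Lambda$ index the components lying over $0$, and let $W^\alpha$ be their union. Adding $\delta A$ raises the integral part of $(\alpha-\varepsilon)D$ by exactly $W^\alpha$. The quotient in the statement is therefore the restriction of $\cA^p_W((\alpha-\varepsilon)D)$ to $W^\alpha$.

Write $W_J=\bigcap_{j\in J}W_j$, and let $W_J^\circ$ be the complement in $W_J$ of the other components of $\partial$. The sheaf $\cO_{W^\alpha}$ has a filtration with quotients $\cO_{W_J}(-\sum_{j\in\Lambda\setminus J}W_j)$, where $J\subset\Lambda$ meets $\Lambda_0$. The bundle $\Omega^1_W(\log\partial)|_{W_J}$ is an extension of a trivial bundle of rank $|J|$ by the logarithmic cotangent bundle of $W_J$. So the right side equals
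\begin{equation}\label{strata}
\sum_J(1-y)^{|J|}\sum_p(-y)^p\chi\big(\Omega^p_{W_J}(\log)\otimes M_J\big),
\end{equation}
where $M_J$ is the restriction to $W_J$ of $\cO_W(-\lceil\alpha D\rceil-\sum_{j\notin J,\ \alpha N_j\in\Z}W_j)$.

Let $\tilde W_J^\circ\to W_J^\circ$ be the cyclic cover of Denef and Loeser. The inner sum in (\ref{strata}) is the Hodge polynomial of the $\exp(-2\pi i\alpha)$-part of $H_c^*(\tilde W_J^\circ)$, since $M_J$ is the corresponding eigensheaf \cite{EV,Bud}. On the other hand, $h_\alpha(Z;y)$ is the same realization of the motivic nearby fiber
\[
\sum_J(1-\LL)^{|J|-1}[\tilde W_J^\circ],
\]
where $N_j>0$ for all $j\in J$ and $W_J$ lies over $0$ (see \cite{Bit} and \cite[\S3]{GLM}). Only the sets $J\subset\Lambda$ contribute to this eigenvalue. This gives the formula. The last assertion follows from Lemma \ref{model}. \hfill$\square$

\section{Contact trees of quasi-ordinary polynomials}\label{trees}

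A \textit{contact tree} on $\{1,\dots,s\}$ is a symmetric matrix $c=(c_{ij})$ with $c_{ii}=\infty$, with $c_{ij}\in\R_{\geq0}$ for $i\neq j$, and with $c_{il}\geq\min(c_{ij},c_{jl})$. Its \textit{clusters} are the sets $\{j\mid c_{ij}>r\}$. For a vector $\theta$ we write $|\theta|=\sum\theta_j$.

\begin{definition}\label{bk}
For $\theta\in(0,1]^s$, $n\in\Z_{\geq0}^s$ and $k\geq0$ we set
\[
b(c,\theta,n):=\max_{i,\ r\geq0}\Big(\sum_{j}(\theta_j-n_j)\min(r,c_{ij})-r\Big),\qquad
b_k(c,\theta):=\min_{|n|=k}b(c,\theta,n).
\]
\end{definition}

The expression in parentheses is piecewise linear in $r$, with slope $\leq0$ for large $r$. Its maximum is thus attained at $r=0$ or at some $r=c_{ij}$ with $j\neq i$, and it is $\geq0$.

\begin{lemma}\label{large}
Suppose that every cluster of $c$ is an interval of $\{1,\dots,s\}$. Put $n_j=\fl{\theta_1+\dots+\theta_j}-\fl{\theta_1+\dots+\theta_{j-1}}$. Then $|n|=\fl{|\theta|}$ and $b(c,\theta,n)=0$.
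\end{lemma}
\textit{Proof.} Each slope in $r$ has the form $\sum_{j\in C}(\theta_j-n_j)-1$ for a cluster $C$. The sum over an interval is a difference of two fractional parts, so the slope is negative. \hfill$\square$

\begin{definition}\label{jung}
A \textit{Jung stratification} for $f$ is a finite partition of $V\setminus\{o\}$ into smooth connected locally closed sets $Z$, on each of which the number of distinct roots of $f(x,\cdot)$ is constant. A \textit{model} of a stratum $Z$ is a proper morphism $\pi\colon S\to V$ such that $S$ is smooth, contains $Z$ as the complement of a simple normal crossing divisor $E$, and $\pi^{-1}(o)$ is a divisor. We fix an effective divisor $A$ with support $\pi^{-1}(o)$.
\end{definition}

If $d=2$, the strata can be taken to be the complement of the discriminant curve and the punctured components of this curve. An embedded resolution and the normalization then give models.

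Fix a stratum $Z$ of dimension $e$ and a model $S$. Let $P$ be a point of $A$, and let $u_1\cdots u_q=0$ be a local equation of $E$ at $P$. The distinct roots $\zeta_1,\dots,\zeta_s$ of $f$ over $Z$ have multiplicities $m_1,\dots,m_s$. They are bounded and unramified off $E$, so they are holomorphic on a Kummer cover $u_l=w_l^N$. They all vanish at $P$. Their differences do not vanish off $E$, hence
\begin{equation}\label{diff}
\zeta_i-\zeta_j=u^{\lambda_{ij}}\cdot\mathrm{unit},\qquad\lambda_{ij}\in\Q_{\geq0}^q.
\end{equation}
Since $\zeta_j-\zeta_l$ has the same form, the vectors $\lambda_{ij}$ and $\lambda_{il}$ are comparable for the coordinatewise order.

Each $a\in\R^q_{\geq0}$ gives a contact tree $c_{ij}(a)=\langle a,\lambda_{ij}\rangle$. We write $c^{(l)}$ for the tree of the $l$-th basis vector, that is, of the divisor $u_l=0$. By the comparability just noted, every cluster of $c^{(l)}$ is a cluster of $c(1,\dots,1)$. We can therefore number the roots so that Lemma \ref{large} applies to all the $c^{(l)}$ at once.

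\begin{notation}\label{pl}
Let $\theta$ be a rational vector of weights such that $\theta_i$ depends only on $m_i$. The functions $a\mapsto b_k(c(a),\theta)$ do not depend on the numbering of the roots. They glue to a continuous piecewise linear function $b_k^\theta$ on the cone complex of $(S,E)$.
\end{notation}

\begin{definition}\label{adapted}
The model $S$ is \textit{adapted to $\theta$} if, for each $P\in A$ and each $k<\fl{|\theta|}$, a single $n$ computes $b_k(c(a),\theta)$ for all $a\in\R^q_{\geq0}$.
\end{definition}

On each cone, $b_k^\theta$ is a minimum of maxima of finitely many rational linear forms. Cut the cones along the hyperplanes where two of these forms agree, and take a regular refinement. The corresponding toroidal modification of $S$ is adapted to $\theta$. On such a modification we always replace $A$ by its pull-back.

\section{Statement of main results}\label{results}

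\begin{notation}\label{X}
Fix a rational number $\delta>0$. Let $\varphi$ be a rational piecewise linear function on the cone complex of a model $(S,E)$ of $Z$. After a smooth toroidal modification, $\varphi$ is linear on each cone, and we identify it with a $\Q$-divisor supported on $E$. We set
\[
X_Z(\varphi):=\sum_{p=0}^e(-t)^p\,\chi\big(\cA_S^{e-p}(\varphi)/\cA_S^{e-p}(\varphi+\delta A)\big)\in\Z[t].
\]
By Lemma \ref{model} this does not depend on the modification.
\end{notation}

The sheaves in this sum are supported on the compact divisor $A$. By Riemann--Roch, $X_Z(\varphi)$ is an explicit combination of intersection numbers of the components of $E$ and the Chern classes of $S$.

\begin{theorem}\label{main}
Choose a Jung stratification for $f$ and a model of each stratum. Let $\alpha\in(0,1]$ and $0<\varepsilon\ll\delta\ll1$ be rational. On each stratum define weights by
\[
\theta_i=\text{fractional part of }(\alpha-\varepsilon)m_i,\qquad\theta^\vee_i=1-\theta_i.
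\]
Then the spectrum of $f$ at $0$ is given by
\[
Sp_\alpha(t)=\kappa_\alpha(-t)^d+\sum_Z\frac{(-t)^{d-\dim Z}}{1-t}
\Big(\sum_{0\leq k<\fl{|\theta|}}X_Z(b_k^\theta)+t\sum_{0\leq k<\fl{|\theta^\vee|}}X_Z(-b_k^{\theta^\vee})\Big).
\]
\end{theorem}

\begin{remark}
The numbers $\varepsilon$ and $\delta$ are chosen after the models, and before the toroidal modifications of Notation \ref{X}. Since $|\theta|\notin\Z$, a stratum with $s$ distinct roots contributes exactly $s-1$ terms. Setting $t=0$ shows that the spectral numbers in $(0,1]$ come from the open stratum alone.
\end{remark}

\begin{corollary}\label{metric}
Let $f,f'\in\cO(V)[z]$ be as in Section \ref{inv}, of the same degree $m$. Assume that there is a constant $C\geq1$ with the following property. For each $x$ near $o$, the roots $z_i$ of $f(x,\cdot)$ and $z_i'$ of $f'(x,\cdot)$, repeated according to multiplicity, can be numbered so that
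\[
C^{-1}|z_i-z_j|\leq|z_i'-z_j'|\leq C|z_i-z_j|\quad\text{for all }i,j.
\]
Then $f$ and $f'$ have the same spectrum at $0$.
\end{corollary}

The numbering need not depend continuously on $x$. In particular, no homeomorphism between the two hypersurfaces is assumed.

\begin{corollary}\label{surfaces}
Let $d=2$. For $\varphi$ as in Notation \ref{X}, put $R=\fl{\varphi+\delta A}-\fl{\varphi}$. Then
\[
\frac{X_Z(\varphi)}{1-t}=
\begin{cases}
\frac12(1-t)\,R\cdot(K_S-2\fl{\varphi}-R)+t\,R\cdot(K_S+E)&\text{if }\dim Z=2,\\[2pt]
\deg R&\text{if }\dim Z=1.
\end{cases}
\]
Hence the spectrum of a reduced surface singularity, isolated or not, is determined by the dual graph of an embedded resolution of its discriminant and by the exponents $\lambda_{ij}$ at the double points of the total transform.
\end{corollary}

\begin{corollary}\label{horikawa}
Let $d=2$ and let $f$ have an isolated singularity at $0$. Let $\alpha\in(0,1]$ be rational, and let $S$ be an embedded resolution of the discriminant adapted to $\theta=(\alpha,\dots,\alpha)$. Put $D_k=\sum\fl{b_k^\theta(E_l)}\,E_l$, the sum being over the exceptional curves $E_l$. Then
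\[
\sum_{\beta\leq\alpha}n(\beta)=\frac12\sum_{0\leq k<\alpha m-1}D_k\cdot(K_S-D_k).
\]
For $\alpha=1$ this number is the geometric genus of the singularity.
\end{corollary}

\section{Multiplier ideals of quasi-ordinary polynomials}\label{mult}

We fix a stratum $Z$, a model $(S,E)$, and weights as in Notation \ref{pl} with $0<\theta_i<1$. The expression $\Theta=\sum\theta_i\{z=\zeta_i\}$ defines a $\Q$-divisor on $S\times\C$.

Let $\Gamma$ be any $\Q$-divisor supported on $E$, with coefficient $\gamma_l$ along $u_l=0$. We use the same letter for its pull-backs. The multiplier ideal $\cJ(\Theta+\Gamma)\subset\cO_{S\times\C}(-\fl{\Gamma})$ consists of the sections $g$ for which
\[
|g|^2\prod_i|z-\zeta_i|^{-2\theta_i}\prod_l|u_l|^{-2\gamma_l}
\]
is locally integrable \cite[\S9.3.D]{Laz}. We denote by $I_k(\Gamma)\subset\cO_S(-\fl{\Gamma})$ the sheaf of coefficients of $z^k$ in those polynomials of degree $\leq k$ that belong to $\cJ(\Theta+\Gamma)$.

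\begin{proposition}\label{lead}
Let $P\in A$ and put $e_l=\fl{b_k(c^{(l)},\theta)+\gamma_l}$. Assume that some $n$ with $|n|=k$ satisfies $\fl{b(c^{(l)},\theta,n)+\gamma_l}=e_l$ for all $l$. Then $I_k(\Gamma)$ is generated at $P$ by $u_1^{e_1}\cdots u_q^{e_q}$.
\end{proposition}
\textit{Proof.} We first show that this monomial belongs to $I_k(\Gamma)$. Consider the multivalued function
\[
g=u_1^{e_1}\cdots u_q^{e_q}\prod_j(z-\zeta_j)^{n_j}.
\]
In the region where $\zeta_i$ is a root nearest to $z$, the distance $|z-\zeta_j|$ is comparable to $\max(|z-\zeta_i|,|u^{\lambda_{ij}}|)$, by (\ref{diff}). Put $a_l=-\log|u_l|$ and $r=-\log|z-\zeta_i|$. The integral over this region is bounded by a constant times $\int_{\R_{\geq0}^{q+1}}\exp(-2\Phi)\,da\,dr$, where
\[
\Phi(a,r)=\sum_l(e_l+1-\gamma_l)a_l+r-\sum_j(\theta_j-n_j)\min(r,c_{ij}(a)).
\]

For fixed $i$ the vectors $\lambda_{ij}$ are totally ordered. The graphs $r=c_{ij}(a)$ therefore cut the orthant into cones on which $\Phi$ is linear. Each edge of these cones is the $r$-axis or lies above a coordinate axis of the $a$-space. On the $r$-axis, $\Phi=(1+n_i-\theta_i)r$ is positive. Above the $l$-th basis vector,
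\[
\Phi\geq e_l+1-\gamma_l-b(c^{(l)},\theta,n)>0.
\]
So the integral converges. The average of $g$ over the Galois group of the Kummer cover is single valued, belongs to $\cJ(\Theta+\Gamma)$, and has the required leading coefficient.

Conversely, let $g\in\cJ(\Theta+\Gamma)$ be a polynomial of degree $k$ with leading coefficient $g_k$. Fix $l$ and write $c=c^{(l)}$. Let $v$ be the order along $u_l=0$, normalized by $v(u_l)=1$. Extend it to an algebraic closure of the field of meromorphic germs on the Kummer cover. For rational $r\geq0$, let $v_{i,r}$ be the Gauss valuation given by
\[
v_{i,r}(z-\eta)=\min(r,v(\eta-\zeta_i)).
\]
On the Kummer cover it is monomial in $w_l$ and $z-\zeta_i$. It thus defines a multiple of a divisorial valuation over $S\times\C$, with log discrepancy $1+r$ and with center passing through $(P,0)$. Integrability gives
\begin{equation}\label{valu}
v_{i,r}(g)+1+r>\gamma_l+\sum_j\theta_j\min(r,c_{ij}).
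\end{equation}

Factor $g=g_k\prod_h(z-\eta_h)$. For each $h$, choose an index $j(h)$ that maximizes $v(\eta_h-\zeta_j)$. The ultrametric inequality gives $v(\eta_h-\zeta_i)\leq c_{i,j(h)}$ for all $i$. If $n'_j$ is the number of $h$ with $j(h)=j$, then $|n'|=k$ and
\[
v_{i,r}(g)\leq v(g_k)+\sum_jn'_j\min(r,c_{ij}).
\]
Combined with (\ref{valu}) for all $i$ and $r$, this yields
\[
v(g_k)+1>\gamma_l+b(c,\theta,n')\geq\gamma_l+b_k(c,\theta).
\]
Since $v(g_k)$ is an integer, $v(g_k)\geq e_l$. \hfill$\square$

\begin{remark}\label{monic}
By Lemma \ref{large}, the hypothesis of Proposition \ref{lead} always holds for $k=\fl{|\theta|}$, with $b_k=0$. Hence $I_k(\Gamma)=\cO_S(-\fl{\Gamma})$ near $A$ for all $k\geq\fl{|\theta|}$.
\end{remark}

From now on we assume that $|\theta|\notin\Z$. Let $W\to S\times\PP^1$ be a log resolution of the union of $E\times\PP^1$, the roots, and the section $\infty$. We take it to be an isomorphism over $Z\times\PP^1$. Let $\partial$ be its boundary and $\rho\colon W\to S$ the projection. We denote by $\bar\Theta$ the pull-back to $W$ of $\Theta-|\theta|\cdot\infty$.

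\begin{corollary}\label{top}
Let $S$ be adapted to $\theta$. Near $A$, the complex $R\rho_*\cA_W^{e+1}(\bar\Theta+\Gamma)$ is a vector bundle in degree $0$. It has a filtration, compatible with changes of $\Gamma$, with quotients $\cA^e_S(b_k^\theta+\Gamma)$ for $0\leq k<\fl{|\theta|}$.
\end{corollary}
\textit{Proof.} Put $k_0=\fl{|\theta|}$. We have $\cA^{e+1}_W(\Delta)=\cO_W(K_W-\fl{\Delta})$. By local vanishing \cite[Theorem 9.4.1]{Laz}, the derived direct image of our sheaf on $S\times\PP^1$ is
\[
\cO(K_S)\otimes\cJ(\Theta+\Gamma)\otimes\cO\big((k_0-1)\infty\big).
\]
The sheaf $\mathcal Q=\cO(-\fl{\Gamma})/\cJ(\Theta+\Gamma)$ is finite over $S$. Up to the twist by $K_S$, the complex in the statement is therefore
\[
\cO_S(-\fl{\Gamma})[z]_{<k_0}\longrightarrow\mathcal Q.
\]
This map is surjective by Remark \ref{monic}. Filter its kernel by the degree in $z$. The quotients are the sheaves $I_k(\Gamma)$, which equal $\cO_S(-\fl{b_k^\theta+\Gamma})$ by Proposition \ref{lead}. \hfill$\square$

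\begin{corollary}\label{bottom}
Let $S$ be adapted to $\theta^\vee$. Near $A$, the complex $R\rho_*\cA_W^{0}(\bar\Theta+\Gamma)$ is a vector bundle in degree $1$. It has a filtration, compatible with changes of $\Gamma$, with quotients $\cA^0_S(-b_k^{\theta^\vee}+\Gamma)$ for $0\leq k<\fl{|\theta^\vee|}$.
\end{corollary}
\textit{Proof.} The coefficients of $\bar\Theta$ along the components of $\partial$ that dominate $S$ are not integers. All other components lie over $E$. So for small rational $\eta>0$,
\[
\partial+\fl{\bar\Theta+\Gamma}=-\fl{-\bar\Theta-\Gamma-\eta\rho^*E}.
\]
Let $\bar\Theta^\vee$ be the divisor defined by the weights $\theta^\vee$. Then $\bar\Theta+\bar\Theta^\vee$ is the divisor of $\prod_i(z-\zeta_i)$. The Serre dual of $\cA^0_W(\bar\Theta+\Gamma)$ is thus isomorphic to $\cA_W^{e+1}(\bar\Theta^\vee-\Gamma-\eta E)$.

We apply Corollary \ref{top} to this sheaf, and then Grothendieck duality for $\rho$, which has relative dimension one. The result is a vector bundle in degree $1$ with quotients
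\[
\cO_S\big(\fl{b_k^{\theta^\vee}-\Gamma-\eta E}\big)=\cO_S\big(-E-\fl{-b_k^{\theta^\vee}+\Gamma}\big).
\]
\hfill$\square$

\section{Direct images of logarithmic forms}\label{direct}

We keep the notation of Section \ref{mult} and abbreviate $\Omega^p_S(\log E)$ to $\Omega^p$. Put $\Delta=\bar\Theta+\Gamma$. Pull-back of forms, and the exterior product with $\rho^*\Omega^{e+1-p}$, define a complex
\[
\cK^p_W\colon\quad\rho^*\Omega^p\otimes\cA_W^0(\Delta)\longrightarrow\cA^p_W(\Delta)\longrightarrow\rho^*\big(\Omega^{p-1}\otimes(\Omega^e)^{-1}\big)\otimes\cA_W^{e+1}(\Delta).
\]
It is a short exact sequence wherever $\rho$ is log smooth. In general it is exact only after taking direct images.

\begin{lemma}\label{acyclic}
We have $R\rho_*\cK^p_W=0$ near $A$.
\end{lemma}
\textit{Proof.} The claim is \'etale local at a point $P\in A$. Let $S'\to S$ be a Kummer cover with group $G$ on which the roots are regular. The bundle $\Omega^1$ pulls back to the logarithmic cotangent bundle of $S'$.

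Let $\tau$ be a cross-ratio of four of the points $\zeta_1,\dots,\zeta_s,\infty$. By (\ref{diff}), both $\tau$ and $1-\tau$ are Laurent monomials times units. Hence $\tau$ or $\tau^{-1}$ is regular, and $\tau$ is a morphism $S'\to\PP^1$. The cross-ratios embed $\overline M_{0,s+1}$ in a product of projective lines \cite{GHP}. So the family of pointed lines extends to a stable family $\mathcal C\to S'$. If $s=1$ we take $\mathcal C=S'\times\PP^1$ instead.

At a node, $\mathcal C$ has a local equation $\xi_1\xi_2=\text{monomial}$. Give $\mathcal C$ the boundary formed by the sections and the inverse image of $E$. It is then toroidal and log smooth over $S'$. The divisor $\Delta$ is a rational combination of principal divisors and divisors from the base, so it defines a $\Q$-Cartier divisor on $\mathcal C$. The corresponding complex $\cK^p_{\mathcal C}$ is exact.

Choose a $G$-equivariant normal crossing model $W'$ dominating both $\mathcal C$ and $W$. Apply Lemma \ref{model} and the projection formula to each of the three terms. For $W'\to\mathcal C$ they show that $\cK^p_{W'}$ has zero direct image on $S'$. For $W'\to W$ they show that $R\rho_*\cK_W^p$ is the $G$-invariant part of the direct image of $\cK^p_{W'}$ on $S$. \hfill$\square$

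\begin{proposition}\label{push}
Let $S$ be adapted to $\theta$ and to $\theta^\vee$. Then
\begin{multline*}
\sum_{p=0}^{e+1}(-t)^{e+1-p}\chi\big(\cA^p_W(\bar\Theta)/\cA^p_W(\bar\Theta+\delta A)\big)\\
=\sum_{0\leq k<\fl{|\theta|}}X_Z(b_k^\theta)+t\sum_{0\leq k<\fl{|\theta^\vee|}}X_Z(-b_k^{\theta^\vee}).
\end{multline*}
\end{proposition}
\textit{Proof.} Write $\chi_p(\varphi)$ for the Euler characteristic of $\cA^p_S(\varphi)/\cA^p_S(\varphi+\delta A)$. We apply Lemma \ref{acyclic} with $\Gamma=0$ and with $\Gamma=\delta A$, and pass to the quotient of the two complexes. Corollaries \ref{top} and \ref{bottom} compute the direct images of its two outer terms. We get
\[
\chi\big(\cA^p_W(\bar\Theta)/\cA^p_W(\bar\Theta+\delta A)\big)=\sum_k\chi_{p-1}(b_k^\theta)-\sum_k\chi_p(-b_k^{\theta^\vee}).
\]
The minus sign appears because the bundle of Corollary \ref{bottom} sits in degree $1$. It remains to multiply by $(-t)^{e+1-p}$ and sum over $p$. \hfill$\square$

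\section{The proofs of the main results}\label{proofs}

\textbf{Proof of Theorem \ref{main}.} For each stratum $Z$, of dimension $e$, choose a log resolution $W\to S\times\PP^1$ as in Section \ref{mult} on which the inverse image of $0$ is a divisor. Choose $\varepsilon$ and $\delta$ so that Lemma \ref{jump} holds on all these resolutions. We also require that $(\alpha-\varepsilon)j\notin\Z$ for $1\leq j\leq m$. Then $0<\theta_i<1$ and $|\theta|\notin\Z$.

Now replace $S$ by a toroidal modification adapted to $\theta$ and $\theta^\vee$, and $W$ by a resolution lying over it. Neither $X_Z$ nor the formula of Lemma \ref{jump} changes. The difference $(\alpha-\varepsilon)D-\bar\Theta$ is the divisor of the polynomial $\prod_i(z-\zeta_i)^{\fl{(\alpha-\varepsilon)m_i}}$. We may therefore replace $(\alpha-\varepsilon)D$ by $\bar\Theta$ in that formula.

Put $y=t^{-1}$ in Lemma \ref{jump} and multiply by $(-t)^{e+1}$. This shows that the left side of Proposition \ref{push} equals $(1-t)(-t)^e\,h_\alpha(Z;t^{-1})$. Substituting in (\ref{add}) gives the theorem. \hfill$\square$

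\medskip
\textbf{Proof of Corollary \ref{metric}.} By hypothesis $z_i=z_j$ if and only if $z_i'=z_j'$. So $f$ and $f'$ have a common Jung stratification, and we use the same models for both.

Let $P\in A$ and let $a$ be a rational interior point of its cone. Take an arc $u_l=\tau^{Na_l}$ through $P$. The numbers $Nc_{ij}(a)$ are the orders in $\tau$ of the differences of the roots. There are finitely many numberings, so one of them satisfies the inequalities for a sequence $\tau\to0$. Hence the two contact trees at $a$ are isomorphic, with the same multiplicities. The functions $b_k^\theta$ and $b_k^{\theta^\vee}$ for $f$ and $f'$ thus agree on a dense set, and so everywhere. Theorem \ref{main} concludes. \hfill$\square$

\medskip
\textbf{Proof of Corollary \ref{surfaces}.} The case of a curve is immediate. For $\dim Z=2$, put $L=\cO_R(K_S-\fl{\varphi})$, and let $T$ be the logarithmic tangent bundle. Then
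\[
X_Z(\varphi)=\chi(L)-t\,\chi(T\otimes L)+t^2\chi(\det T\otimes L).
\]
By Riemann--Roch,
\begin{gather*}
\chi(L)=\tfrac12R\cdot(K_S-2\fl{\varphi}-R),\\
\chi(T\otimes L)=2\chi(L)-R\cdot(K_S+E),\qquad\chi(\det T\otimes L)=\chi(L)-R\cdot(K_S+E).
\end{gather*}
This gives the formula.

It remains to recover the tree of a branch of the discriminant. Let its strict transform be $u_2=0$, meeting the exceptional curve $u_1=0$. Two roots coincide on the branch exactly when the second coordinate of $\lambda_{ij}$ is positive. Otherwise their contact is the first coordinate of $\lambda_{ij}$. \hfill$\square$

\medskip
\textbf{Proof of Corollary \ref{horikawa}.} Let $\mathfrak m$ be the ideal of $0$, and let $\mathfrak n$ be the ideal of $\{o\}\times\C$. Take $0<\varepsilon\ll\delta\ll1$. For $\beta\in(0,1]$, Budur's theorem \cite{Bud} says that $n(\beta)$ is the colength of $\cJ(f^{\beta-\varepsilon}\mathfrak m^\delta)$ in $\cJ(f^{\beta-\varepsilon})$. Since the singularity is isolated, the first of these ideals equals $\cJ(f^\beta)$ when $\beta<1$. It does not change if $\mathfrak m$ is replaced by $\mathfrak n$, because both perturbations affect the same divisors of a log resolution. Therefore
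\[
\sum_{\beta\leq\alpha}n(\beta)=\dim\cO/\cJ(f^{\alpha-\varepsilon}\mathfrak n^\delta).
\]

Let $A$ be the divisor on $S$ defined by the ideal of $o$. Let $\Theta$ be defined by the weights $\theta'_i=\alpha-\varepsilon$. By the birational transformation rule and local vanishing \cite[\S\S9.2, 9.4]{Laz}, the last dimension equals
\[
\chi\big(\cO(K_{S/V})\otimes\cO_{S\times\C}/\cJ(\Theta+\delta A)\big)=\sum_k\chi\big(\cO(K_{S/V})\otimes\cO_S/I_k(\delta A)\big).
\]
By Remark \ref{monic} only the $k<\alpha m-1$ contribute.

We check the hypothesis of Proposition \ref{lead} for these $k$. Let $c$ be the tree of an exceptional curve, with coefficient $a>0$ in $A$. Since $\varepsilon\ll\delta\ll1$, we have $\fl{b(c,\theta',n)+\delta a}=\fl{b(c,\theta,n)}$ for all $n$ with $|n|=k$. Over a general point of the discriminant the surface is smooth. The roots there form cycles, with contact $1/\ell$ inside a cycle of length $\ell$ and contact $0$ between cycles. So $\fl{b(c,\theta',n)}=0$ along the strict transform, for every $n$.

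As $S$ is adapted to $\theta$, Proposition \ref{lead} gives $I_k(\delta A)=\cO_S(-D_k)$. Finally, $\chi(\cO_{D_k}(K_S))=\frac12D_k\cdot(K_S-D_k)$. The number of spectral numbers $\leq1$ is the geometric genus by \cite{Sai}. \hfill$\square$

\section{Comparison with known formulas}\label{comparison}

\subsection*{Double points}
Let $f=z^2-g(x_1,x_2)$. Only $k=0$ occurs in Corollary \ref{horikawa}, so there is no minimum to compute. For $\alpha=1$, the divisor $D_0$ is the integral part of half the exceptional part of $\dv(g)$. This is Horikawa's formula \cite{Hor}.

\subsection*{Cyclic covers}
Let $f=z^m-g(x)$. Only the stratum $g\neq0$ has more than one root. Put $G=\dv(g)$ on a model of it. All contacts are given by $G/m$, so the functions in Theorem \ref{main} are
\[
(\alpha-\varepsilon-j/m)\,G,\qquad1\leq j\leq m-1.
\]
Those with $j/m\geq\alpha$ carry the factor $t$. By the argument of Lemma \ref{jump}, the corresponding terms compute the unreduced spectrum of $g$ at $\alpha-j/m$ modulo $1$. The term $\kappa_\alpha(-t)^d$ cancels the contribution of the constants in $H^0$. We recover the Thom--Sebastiani formula
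\[
Sp(f,0)=(t^{1/m}+\dots+t^{(m-1)/m})\,Sp(g,o).
\]

\subsection*{Quasi-ordinary hypersurfaces}
If $f$ is q.o., the strata may be taken to be the coordinate strata, with toric models. The logarithmic cotangent bundles are then trivial, and
\[
X_Z(\varphi)=(1-t)^{\dim Z}\,\chi\big(\cA_S^0(\varphi)/\cA_S^0(\varphi+\delta A)\big).
\]
So the spectrum depends only on the exponents $\lambda_{ij}$ of $f$. For irreducible $f$ this is a theorem of \cite{GG}, where a closed formula in the characteristic exponents is given. In general Theorem \ref{main} also involves the Chern classes of $\Omega^1_S(\log E)$, which vanish in the q.o.~case.

\section{Examples}

\begin{example}
We test all three Hodge levels on a general form $f(x_1,x_2,z)$ of degree $m\geq3$. The discriminant consists of $N=m(m-1)$ lines. Let $S$ be the blow-up of the origin, with exceptional curve $A$, so that $A\cdot(K_S+E)=N-2$. Along $A$ all contacts equal $1$. Along each line, one pair of roots has contact $1/2$ and the other contacts are $0$.

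Take $\alpha=j/m$ with $0<j<m$, and put $j'=m-j$. Let $\sigma=1$ if $\alpha>1/2$, and $\sigma=0$ otherwise. For a constant weight $\theta$ and $k<\fl{m\theta}$, the function $b_k^\theta$ is linear on the cones of $S$. Its value on $A$ is $m\theta-k-1$. Its value on the lines is $\max(0,\theta-1/2)$ if $k=0$, and $0$ if $k>0$. In every term of Theorem \ref{main} we find $R=A$.

By Corollary \ref{surfaces}, the open stratum contributes
\[
(1-t)\tbinom{j-1}{2}+t(j-1)(N-2)+t(1-t)\Big((1-\sigma)N-\tbinom{j'+1}{2}\Big)+t^2j'(N-2).
\]
Over each line there are $m-1$ distinct roots, one of them double. Each line contributes
\[
-t\big((j-1-\sigma)+t(j'-1+\sigma)\big).
\]
Adding these terms and $\kappa_\alpha t^2=t^2$, we obtain
\[
Sp_\alpha(t)=\tbinom{j-1}{2}+\Big(m^2-3m+3-\tbinom{j-1}{2}-\tbinom{j'-1}{2}\Big)t+\tbinom{j'-1}{2}t^2.
\]
This agrees with the spectrum $(t^{1/m}+\dots+t^{(m-1)/m})^3$ of an ordinary $m$-fold point.
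\end{example}

\begin{example}
Let $f=z^3+x_1^2z+x_2^4$, whose discriminant curve is $4x_1^6+27x_2^8=0$. Its minimal embedded resolution is a chain of four curves. The pair $(x_1,x_2)$ has orders $(1,1)$, $(4,3)$, $(3,2)$, $(2,1)$ along them, and their self-intersections are $-4,-1,-2,-2$.

On each curve the three roots have a common contact $c$, equal to $1$, $4$, $8/3$ and $4/3$ respectively. For $\alpha=1$ we get $b_0=2c$ and $b_1=c$, and the resolution is adapted. Thus
\[
D_0=(2,8,5,2),\qquad D_1=(1,4,2,1).
\]
We compute $K_S\cdot D_0=-4$, $D_0^2=-6$ and $K_S\cdot D_1=D_1^2=-2$. Corollary \ref{horikawa} gives $p_g=1+0=1$, as it should for Arnold's singularity $U_{12}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Abh} S.~S.~Abhyankar, \emph{On the ramification of algebraic functions}, Amer. J. Math. \textbf{77} (1955), 575--592.

\bibitem{ACLM} E.~Artal Bartolo, Pi.~Cassou-Nogu\`es, I.~Luengo and A.~Melle Hern\'andez, \emph{Quasi-ordinary power series and their zeta functions}, Mem. Amer. Math. Soc. \textbf{178} (2005), no.~841.

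\bibitem{Ash} T.~Ashikaga, \emph{Normal two-dimensional hypersurface triple points and the Horikawa type resolution}, Tohoku Math. J. \textbf{44} (1992), 177--200.

\bibitem{Bha} M.~Bhargava, \emph{$P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings}, J. Reine Angew. Math. \textbf{490} (1997), 101--127.

\bibitem{Bit} F.~Bittner, \emph{On motivic zeta functions and the motivic nearby fiber}, Math. Z. \textbf{249} (2005), 63--83.

\bibitem{Bud} N.~Budur, \emph{On Hodge spectrum and multiplier ideals}, Math. Ann. \textbf{327} (2003), 257--270.

\bibitem{Dan} V.~I.~Danilov, \emph{De Rham complex on toroidal variety}, Algebraic geometry (Chicago, 1989), Lecture Notes in Math., vol.~1479, Springer, 1991, pp.~26--38.

\bibitem{DM} P.~Deligne and G.~D.~Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

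\bibitem{DL} J.~Denef and F.~Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar, vol.~20, Birkh\"auser, 1992.

\bibitem{GHP} L.~Gerritzen, F.~Herrlich and M.~van der Put, \emph{Stable $n$-pointed trees of projective lines}, Indag. Math. \textbf{50} (1988), 131--163.

\bibitem{GG} P.~D.~Gonz\'alez P\'erez and M.~Gonz\'alez Villa, \emph{Motivic Milnor fiber of a quasi-ordinary hypersurface}, arXiv:1105.2480.

\bibitem{GLM} G.~Guibert, F.~Loeser and M.~Merle, \emph{Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink}, Duke Math. J. \textbf{132} (2006), 409--457.

\bibitem{Hor} E.~Horikawa, \emph{On deformations of quintic surfaces}, Invent. Math. \textbf{31} (1975), 43--85.

\bibitem{Jung} H.~W.~E.~Jung, \emph{Darstellung der Funktionen eines algebraischen K\"orpers zweier unabh\"angiger Ver\"anderlichen $x$, $y$ in der Umgebung einer Stelle $x=a$, $y=b$}, J. Reine Angew. Math. \textbf{133} (1908), 289--314.

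\bibitem{Kun} S.~Kunzweiler, \emph{Differential forms on hyperelliptic curves with semistable reduction}, Res. Number Theory \textbf{6} (2020).

\bibitem{KL} T.-C.~Kuo and Y.-C.~Lu, \emph{On analytic function germs of two complex variables}, Topology \textbf{16} (1977), 299--310.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{PS} D.~H.~Phong and J.~Sturm, \emph{Algebraic estimates, stability of local zeta functions, and uniform estimates for distribution functions}, Ann. of Math. \textbf{152} (2000), 277--329.

\bibitem{Sai} M.~Saito, \emph{On the exponents and the geometric genus of an isolated hypersurface singularity}, Proc. Sympos. Pure Math., vol.~40, Part 2, Amer. Math. Soc., 1983, pp.~465--472.

\bibitem{MHM} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\end{thebibliography}

\end{document}
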